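# Two perfect bases that almost never agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mirković–Vilonen (MV) basis and Lusztig's dual semicanonical basis of $\mathbb C[U]$ are labeled by the same Lusztig data. Dranowski's thesis exhibits one datum, in type $A_5$, at which their vectors and their measures differ. We show that disagreement is the rule.

Every MV cycle has Duistermaat–Heckman mass at most $1$. In contrast, in every simply-laced type other than $A_1,\dots,A_5$ and $D_4$, there is an open cone of Lusztig data $n$ on which the measure of the generic preprojective algebra module has total variation $\exp(\Theta(|n|^2))$. In the six excluded types there is no such cone. In types $A_r$ and $D_r$, the two bases agree on a set of upper density at most $\exp(-\gamma r^2)$. The same holds with the dual canonical basis in place of the MV basis.

## Preface

Let $G$ be a simple simply-laced complex group of rank $r$ and Coxeter number $h$. Let $U$ be a maximal unipotent subgroup, and put $\ell=\dim U$. Geometry provides three perfect bases of $\mathbb C[U]$:

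1. the dual canonical basis, from perverse sheaves on spaces of quiver representations [L93];
2. the dual semicanonical basis $\{c_n\}$, from generic modules over the preprojective algebra [L00, GLS05];
3. the MV basis $\{b_n\}$, from cycles in the affine Grassmannian [MV, BKK].

Once a reduced word is chosen, all three are labeled by Lusztig data $n\in\mathbb N^\ell$. A cycle and a module with the same label have the same polytope [BKT]. Baumann, Kamnitzer and Knutson [BKK] refined this polytope to a measure $D$, and showed that $D(b_n)$ is the Duistermaat–Heckman measure of the cycle.

The bases agree in small examples, and it took some effort to tell them apart. Geiss, Leclerc and Schröer separated the first two in type $A_5$ [GLS05]. Dranowski, with Kamnitzer and Morton-Ferguson, found by computer a datum in type $A_5$ with $D(b_n)\ne D(c_n)$; see [Dr] and [BKK, Appendix]. An example in type $D_4$ appears in [BKK, §2]. In each case the discrepancy is a small multiple of a single other term.

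**Question.** How often do $b_n$ and $c_n$ agree, and how far apart can their measures be?

Write $|n|$ for the height of the weight of $n$, and $|D(f)|$ for the total variation of $D(f)$.

**Theorem A** (Corollary 1.3 and Theorem 4.3). *For every $n$ we have $|D(b_n)|\le 1$. On the other hand, the following are equivalent.*

1. *$h\ge 7$, that is, $G$ is not of type $A_1,\dots,A_5$ or $D_4$.*
2. *There are a nonempty open cone in $\mathbb R^\ell_{>0}$ and a constant $\kappa>0$ such that*
$$|D(c_n)|\ge e^{\kappa|n|^2}$$
*for all but finitely many Lusztig data $n$ in the cone.*

The order of growth $|n|^2$ in the exponent is the largest possible (Remark 1.5).

Call a perfect basis *positive* if multiplication and the Chevalley generators have nonnegative structure constants in it. The MV basis is positive [BKK, Theorem 1.3], and so is the dual canonical basis [L93, Theorem 14.4.13]. Our second result says that, as the rank grows, almost no dual semicanonical vector belongs to any such basis.

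**Theorem B** (Theorem 4.1). *There is an absolute constant $\gamma>0$ with the following property. Let $G$ be of type $A_r$ or $D_r$, with $h\ge7$. Use a bipartite reduced word, or the standard word in type $A$. Then*
$$\limsup_{L\to\infty}\frac{\#\{n\in\{0,\dots,L\}^\ell : c_n\text{ lies in some positive perfect basis}\}}{(L+1)^\ell}\le e^{-\gamma r^2}.$$
*In particular, this bounds the proportion of data with $b_n=c_n$.*

Both theorems rest on an estimate for quiver Grassmannians.

**Theorem C** (Theorem 2.1). *Let $m\ge3$ and $\epsilon>0$. There is $\kappa>0$ with the following property. Suppose that $mvw-v^2-w^2\ge\epsilon(v+w)^2$ and that $v+w$ is large. Then a general representation of dimension $(v,w)$ of the $m$-Kronecker quiver has a quiver Grassmannian whose Euler characteristic has absolute value at least $e^{\kappa(v+w)^2}$.*

Chapter 1 shows that vectors in positive bases are small, and Chapter 2 proves Theorem C. Chapter 3 locates these Euler characteristics among the coefficients of $c_n$, using the cluster expansions of Geiss–Leclerc–Schröer [GLS12] and Plamondon [P]. Chapter 4 carries out the comparison. No computer calculation is involved.

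The use of the Fourier transform to study quiver Grassmannians of general representations is due to Nakajima [N]. Derksen, Weyman and Zelevinsky observed that their Euler characteristics can be negative [DWZ], and Fei studies their characteristic numbers in [F]. Exponential growth *in the rank* is known for the related characteristic cycle multiplicities of Schubert varieties [VW, Wi]. In Theorem A the group is fixed.

We do not determine the exact set on which the two bases agree. Also, Theorem B concerns vectors: inequality of measures is proved only on the cone of Theorem A.

## Chapter 1. Positive bases are small

In this chapter we define the size of a function on $U$ and show that vectors in positive perfect bases have size at most $1$.

### 1.1 Notation

Let $\{\alpha_i\}_{i\in I}$ be the simple roots, viewed as linear forms on the Cartan subalgebra $\mathfrak t$. For $\nu=\sum\nu_i\alpha_i$ with $\nu_i\in\mathbb N$, put $|\nu|=\sum\nu_i$ and $\nu!=\prod\nu_i!$. Let $\operatorname{Seq}(\nu)$ be the set of sequences $\mathbf i=(i_1,\dots,i_p)$ with $\sum\alpha_{i_k}=\nu$. It has $|\nu|!/\nu!$ elements.

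The Chevalley generators $e_i$ act on $\mathbb C[U]$ by derivations. A function $f$ in the weight space $\mathbb C[U]_{-\nu}$ is determined by the numbers
$$\langle e_{\mathbf i},f\rangle=(e_{i_1}\cdots e_{i_p}f)(1),\qquad \mathbf i\in\operatorname{Seq}(\nu).$$
Let $z_i\in\mathbb C[U]_{-\alpha_i}$ be the function with $e_jz_i=\delta_{ij}$, and put $z^\nu=\prod z_i^{\nu_i}$. Then $\langle e_{\mathbf i},z^\nu\rangle=\nu!$ for every $\mathbf i\in\operatorname{Seq}(\nu)$.

Let $\Lambda(\nu)$ be the variety of preprojective algebra modules of dimension vector $\nu$. For $M\in\Lambda(\nu)$, define $\xi_M$ by letting $\langle e_{\mathbf i},\xi_M\rangle$ be the Euler characteristic of the variety of composition series of $M$ of type $\mathbf i$. Each Lusztig datum $n$ of weight $\nu$ labels an irreducible component $Y_n\subset\Lambda(\nu)$, and $c_n=\xi_M$ for general $M\in Y_n$.

Given $\mathbf i$, put $\beta_k=\alpha_{i_1}+\dots+\alpha_{i_k}$. Let $D_{\mathbf i}$ be the image of Lebesgue measure on $\{t\in\mathbb R_{\ge0}^p:\sum t_k\le1\}$ under $t\mapsto\sum t_k\beta_k$. It has mass $1/p!$. Set
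$$D(f)=\sum_{\mathbf i}\langle e_{\mathbf i},f\rangle D_{\mathbf i},\qquad \overline D(f)=\sum_{\mathbf i}\frac{\langle e_{\mathbf i},f\rangle}{\beta_1\cdots\beta_p}.$$
These are algebra homomorphisms, to measures under convolution and to rational functions on $\mathfrak t$ respectively [BKK; Dr, Chapter 3].

### 1.2 Size

**Definition 1.1.** The *size* of $f\in\mathbb C[U]_{-\nu}$ is
$$\|f\|=\frac1{\nu!}\max_{\mathbf i\in\operatorname{Seq}(\nu)}|\langle e_{\mathbf i},f\rangle|.$$

We use three properties of a perfect basis $B$ [BKK, §2.3].

- It contains $1$.
- The elements with $\varepsilon_i(b)\le p$ form a basis of $\ker e_i^{p+1}$.
- The divided power $e_i^{(p)}$ maps the elements with $\varepsilon_i(b)=p$ injectively into $B$.

In particular, $z_i\in B$.

**Proposition 1.2.** *If $b$ belongs to a positive perfect basis, then $\|b\|\le1$.*

*Proof.* Let $b\in\mathbb C[U]_{-\nu}$. We show by induction on $|\nu|$ that $z^\nu-b$ is a nonnegative combination of basis vectors.

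If $\nu\neq0$, there is an $i$ with $p=\varepsilon_i(b)>0$. The basis vector $b'=e_i^{(p)}b$ is killed by $e_i$. Hence
$$e_i^{p+1}(z_i^pb')=0\quad\text{and}\quad e_i^{(p)}(z_i^pb')=b'.$$
By the properties above, $b$ occurs in $z_i^pb'$ with coefficient $1$. Now
$$z^\nu-b=z_i^p\,(z^{\nu-p\alpha_i}-b')+(z_i^pb'-b).$$
Both summands are nonnegative combinations, by induction and positivity of multiplication.

Every basis vector pairs nonnegatively with every $e_{\mathbf i}$. Therefore $0\le\langle e_{\mathbf i},b\rangle\le\langle e_{\mathbf i},z^\nu\rangle=\nu!$. ∎

Let $\mathfrak t_+=\{\zeta\in\mathfrak t:\operatorname{Re}\alpha_i(\zeta)>0\text{ for all }i\}$.

**Corollary 1.3.** *If $b\in\mathbb C[U]_{-\nu}$ belongs to a positive perfect basis, then*
$$|D(b)|\le1,\qquad |\overline D(b)(\zeta)|\le\prod_i(\operatorname{Re}\alpha_i(\zeta))^{-\nu_i}\quad(\zeta\in\mathfrak t_+).$$

*Proof.* Compare term by term with $D(z^\nu)$, which has mass $1$, and with $\overline D(z^\nu)=\prod\alpha_i^{-\nu_i}$ evaluated at $\operatorname{Re}\zeta$. ∎

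Size also controls the values of a function.

**Lemma 1.4.** *For each compact set $\Omega\subset U$ there is a constant $C$ such that $\sup_\Omega|f|\le C^{|\nu|}\|f\|$ for all $\nu$ and all $f\in\mathbb C[U]_{-\nu}$.*

*Proof.* Let $U_C$ be the set of finite products $u=\prod_l\exp(t_le_{i_l})$ with $\sum|t_l|\le C$. Expanding the exponentials gives
$$|f(u)|\le\|f\|\prod_i\Big(\sum_{l:\,i_l=i}|t_l|\Big)^{\nu_i}\le C^{|\nu|}\|f\|.$$
The sets $U_C$ exhaust $U$ and satisfy $U_CU_{C'}\subset U_{C+C'}$. One of them has nonempty interior, since a reduced word gives a birational parametrization of $U$. So their interiors exhaust $U$, and one of them contains $\Omega$. ∎

**Remark 1.5.** Every module $M\in\Lambda(\nu)$ satisfies $\|\xi_M\|\le3^{4|\nu|^2}$, and so $|D(\xi_M)|\le3^{4|\nu|^2}$. Indeed, a variety of composition series lies in a product of flag varieties with $\nu!$ Bruhat cells. On each cell, take as variables the entries of a representing matrix and of its inverse. The variety is then cut out by equations of degree at most $2$ in at most $4|\nu|^2$ real variables, and Milnor's bound on Betti numbers [Mi] applies.

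## Chapter 2. Kronecker modules are large

In this chapter we prove Theorem C. We first show that a large Betti number of one quiver Grassmannian forces a large Euler characteristic of some other one. We then produce a large Betti number from holomorphic forms.

### 2.1 Setup

Fix $m\ge3$ and vector spaces $V,W$ of dimensions $v,w$. Representations of the $m$-Kronecker quiver on these spaces form the vector space $E=\operatorname{Hom}(V,W)^m$.

Let $\mathbb G_{p,q}$ be the variety of pairs of subspaces $V'\subset V$ and $W'\subset W$ with $\dim V'=p$ and $\operatorname{codim}W'=q$. For $\rho\in E$ put
$$X_{p,q}(\rho)=\{(V',W')\in\mathbb G_{p,q}:\rho_a(V')\subset W'\text{ for }a=1,\dots,m\}.$$
These varieties are the fibres over $E$ of a vector subbundle $\widetilde E_{p,q}\subset\mathbb G_{p,q}\times E$. Let $\chi_{p,q}$ be the Euler characteristic of $X_{p,q}(\rho)$ for general $\rho$, and set
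$$F_{v,w}(y_1,y_2)=\sum_{p,q}\chi_{p,q}\,y_1^py_2^{w-q},\qquad \Xi(v,w)=\max_{p,q}|\chi_{p,q}|.$$

**Theorem 2.1.** *For each $\epsilon>0$ there is $\kappa>0$ such that $\Xi(v,w)\ge e^{\kappa(v+w)^2}$ whenever $v+w$ is large and*
$$mvw-v^2-w^2\ge\epsilon(v+w)^2.\tag{2.1}$$

This follows at once from Propositions 2.2 and 2.3.

### 2.2 Euler characteristics control Betti numbers

We recall the following properties of the Fourier–Sato transform $\mathcal P\mapsto\widehat{\mathcal P}$ of $\mathbb C^\times$-conic constructible complexes [KS, §§3.7 and 10.3].

- It commutes with proper pushforward along the base of a vector bundle.
- Up to shift, it takes the constant sheaf on a subbundle to the constant sheaf on its annihilator.
- Up to shift, it preserves perversity.
- For $\mathcal P$ on $E^*$, the stalk of $\widehat{\mathcal P}$ at $\rho$ is $R\Gamma_c(H_\rho,\mathcal P)$, where $H_\rho=\{\eta:\operatorname{Re}\langle\rho,\eta\rangle\le0\}$.

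**Proposition 2.2.** *For general $\rho$ and all $p,q$,*
$$\dim H^\bullet(X_{p,q}(\rho))\le16^{v+w}\,\Xi(v,w).$$

*Proof.* Identify $E^*$ with $\operatorname{Hom}(W,V)^m$. The annihilator of $\widetilde E_{p,q}$ is
$$\widetilde E_{p,q}^\perp=\{(V',W',\eta):\eta_a(W)\subset V'\text{ and }\eta_a(W')=0\text{ for all }a\}.$$
Let $\pi:\widetilde E^\perp_{p,q}\to E^*$ be the projection. Partition $E^*$ into the sets
$$\Sigma_{p',q'}=\Big\{\eta:\dim\sum_a\operatorname{im}\eta_a=p',\ \operatorname{codim}\bigcap_a\ker\eta_a=q'\Big\}.$$
Each is isomorphic to an open subset of $\widetilde E^\perp_{p',q'}$, so it is empty or connected. Over $\Sigma_{p',q'}$ the map $\pi$ is a fibre bundle with fibre
$$\operatorname{Gr}(p-p',v-p')\times\operatorname{Gr}(q-q',w-q').$$
The sum of the Betti numbers of this fibre is at most $2^{v+w}$.

Put $\mu_{p',q'}=\chi_c(\Sigma_{p',q'}\cap H_\rho)$. For a complex subspace $S\subset E^*$, the number $\chi_c(S\cap H_\rho)$ equals $1$ if $\rho$ vanishes on $S$, and equals $0$ otherwise. Computing $\chi_c(\pi^{-1}H_\rho)$ through the projections to $\mathbb G_{p,q}$ and to $E^*$ therefore gives
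$$\chi_{p,q}=\sum_{p',q'}\binom{v-p'}{p-p'}\binom{w-q'}{q-q'}\mu_{p',q'}.$$
The inverse of a Pascal matrix has the same entries up to sign, and there are $(v+1)(w+1)\le2^{v+w}$ terms in the sum. Hence
$$|\mu_{p',q'}|\le4^{v+w}\,\Xi(v,w).\tag{2.2}$$

By the decomposition theorem, $R\pi_*\mathbb Q=\bigoplus_s\mathcal P_s$, where each $\mathcal P_s$ is a shifted perverse sheaf. The cohomology sheaves of $R\pi_*\mathbb Q$ are locally constant on each $\Sigma_{p',q'}$, and hence so are those of each summand. Thus the stalk Euler characteristic of $\mathcal P_s$ takes a constant value $\phi_s(p',q')$ on $\Sigma_{p',q'}$, and
$$\sum_s|\phi_s(p',q')|\le2^{v+w}.\tag{2.3}$$

Up to shift, $\bigoplus_s\widehat{\mathcal P}_s$ is the pushforward of the constant sheaf on $\widetilde E_{p,q}$. Each $\widehat{\mathcal P}_s$ is a shifted perverse sheaf, so its stalk at a general point lies in a single degree. It follows that
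$$\dim H^\bullet(X_{p,q}(\rho))=\sum_s\big|\chi\big((\widehat{\mathcal P}_s)_\rho\big)\big|=\sum_s\Big|\sum_{p',q'}\phi_s(p',q')\,\mu_{p',q'}\Big|.$$
Now apply (2.2) and (2.3). ∎

### 2.3 A quiver Grassmannian with many holomorphic forms

Let $\mathcal S$ and $\mathcal Q$ be the bundles on $\mathbb G_{p,q}$ with fibres $V'$ and $W/W'$. Then $X_{p,q}(\rho)$ is the zero locus of a section of $(\mathcal S^*\otimes\mathcal Q)^m$, and the sections coming from $E$ generate this bundle. So for general $\rho$ the variety $X=X_{p,q}(\rho)$ is either empty or smooth of dimension
$$\delta(v,w;p,q)=p(v-p)+q(w-q)-mpq.$$
By adjunction, its canonical bundle is given in terms of the two Plücker bundles by
$$K_X=\mathcal O(mq-v,\ mp-w)|_X.\tag{2.4}$$

Both degrees vanish at $(p,q)=(w/m,v/m)$. At this point
$$\delta(v,w;\,w/m,\,v/m)=\frac{mvw-v^2-w^2}{m^2}.\tag{2.5}$$
Under (2.1) we can move a little beyond this point and keep the dimension positive.

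To see that $X$ is nonempty we use a result of Reineke [R, Proposition 3.4]. *If $mvw-v^2-w^2\ge0$, $0\le p\le v$ and $0\le q\le w$, then $X_{p,q}(\rho)$ is nonempty for general $\rho$ if and only if $\delta(v,w;p,q)\ge0$.*

**Proposition 2.3.** *For each $\epsilon>0$ there is $\kappa>0$ with the following property. If (2.1) holds and $v+w$ is large, then for some $p,q$ and general $\rho$,*
$$\dim H^\bullet(X_{p,q}(\rho))\ge e^{\kappa(v+w)^2}.$$

*Proof.* Put $d=v+w$. For a small constant $\lambda>0$, depending only on $m$ and $\epsilon$, set
$$s=\lfloor\lambda d\rfloor,\qquad p=\lceil w/m\rceil+s,\qquad q=\lceil v/m\rceil+s.$$
Inequality (2.1) implies $mv-w\ge\epsilon d$ and $mw-v\ge\epsilon d$. Together with (2.1) and (2.5), this shows that for small $\lambda$ and large $d$,
$$p\le v-s,\quad q\le w,\quad m(v-s)w-(v-s)^2-w^2\ge0,\quad\delta(v-s,w;p,q)\ge0.\tag{2.6}$$

Fix a surjection $\varpi:V\to\mathbb C^{p+s}$. We claim that, for general $\rho$, the rational map
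$$X=X_{p,q}(\rho)\dashrightarrow\operatorname{Gr}(p,p+s),\qquad(V',W')\mapsto\varpi(V')$$
has dense image.

Given $P\in\operatorname{Gr}(p,p+s)$, the space $V_P=\varpi^{-1}(P)$ has dimension $v-s$. By (2.6) and Reineke's result, the part of $\widetilde E_{p,q}$ on which $V'\subset V_P$ dominates $E$. This part is irreducible. Hence its nonempty open subset on which $\varpi(V')=P$ also dominates $E$. As $P$ was arbitrary, the map $\widetilde E_{p,q}\dashrightarrow E\times\operatorname{Gr}(p,p+s)$ is dominant, and the claim follows.

Let $X_1$ be a connected component of $X$ that dominates $\operatorname{Gr}(p,p+s)$. The Plücker coordinates of $\varpi(V')$ are sections of $\mathcal O(1,0)$. We therefore have an injection
$$H^0(\operatorname{Gr}(p,p+s),\mathcal O(s))\hookrightarrow H^0(X_1,\mathcal O(s,0)).$$
By (2.4), the bundle $K_X\otimes\mathcal O(-s,0)$ is globally generated. Multiplication by one of its sections embeds the right-hand side in $H^0(X_1,K_{X_1})$. By Hodge theory, this space embeds in $H^\bullet(X,\mathbb C)$.

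The dimension of the left-hand side is the number of plane partitions in a $p\times s\times s$ box. Put $t=\lfloor s/4\rfloor$. The $t\times t$ arrays with entries $2(2t-i-j)+\epsilon_{ij}$, where $\epsilon_{ij}\in\{0,1\}$, are distinct plane partitions in this box. Hence $\dim H^\bullet(X)\ge2^{t^2}$. ∎

## Chapter 3. Kronecker modules inside generic modules

In this chapter we show that, on an open cone of Lusztig data, the coefficients of $F_{v,w}$ occur in a Laurent expansion of $c_n$.

### 3.1 Background on seeds

A reduced word for the longest element of the Weyl group determines a cluster-tilting module over the preprojective algebra [GLS11]. By a *seed* we mean a module $T=T_1\oplus\dots\oplus T_\ell$ obtained from it by mutations.

Let $R$ index the $\ell-r$ nonprojective summands, and put $x_k=\xi_{T_k}$. Let $A_T$ be the opposite of the stable endomorphism algebra of $T$. Its quiver $\Gamma_T$ has vertex set $R$, has no loops or $2$-cycles, and changes by quiver mutation. We use four known facts.

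**(F1)** [GLS12, Theorem 4]. Every module $M$ fits into an exact sequence $0\to T''\to T'\to M\to0$ with $T',T''\in\operatorname{add}T$, and
$$\xi_M=x^{g}\sum_{\mathbf d\in\mathbb N^R}\chi\big(\operatorname{Gr}_{\mathbf d}\operatorname{Ext}^1(T,M)\big)\,\hat y^{\mathbf d}.$$
Here $x^g=\xi_{T'}/\xi_{T''}$, and $g$ is a linear function of the dimension vector of $\operatorname{Hom}(T,M)$. The Grassmannians parametrize $A_T$-submodules. The $\hat y_k$, for $k\in R$, are multiplicatively independent Laurent monomials of weight zero in $x_1,\dots,x_\ell$.

We write $g^T(n)\in\mathbb Z^R$ for the nonprojective part of $g$ when $M$ is general in $Y_n$.

**(F2)** [GLS11, §§10–11; BKT, §5]. For the seed of the reduced word, $g^T_k(n)=n_k-n_{k^+}$. Here $k^+$ is the next position in the word that carries the same letter as position $k$.

This fixes our convention for Lusztig data. The convention of [Dr] is obtained by reading the word and the datum backwards and applying the diagram automorphism $-w_0$. This change affects none of our statements.

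**(F3)** [P, Theorems 1.1 and 1.3]. Under mutation at $k$, the vector $g^T(n)$ changes by the tropical mutation rule. This rule has the form
$$g_k\mapsto-g_k,\qquad g_l\mapsto g_l+\psi_{kl}(g_k)\quad(l\ne k).$$
The function $\psi_{kl}$ is linear on each half-line and depends only on the arrows between $k$ and $l$.

**(F4)** [KKKO]. Monomials in $x_1,\dots,x_\ell$ belong to the dual canonical basis.

By (F2) and (F3), the map $g^T$ extends to a continuous, positively homogeneous map $\mathbb R^\ell_{>0}\to\mathbb R^R$. This map is surjective: the linear map in (F2) is surjective and kills $(1,\dots,1)$, and each mutation is a homeomorphism.

### 3.2 Restricting to two vertices

Let $I_k$ be the injective $A_T$-module with simple socle at $k$, and write $[a]_+=\max(a,0)$. The next lemma is a form of Plamondon's description of the generic basis [P]. We include its short proof.

**Lemma 3.1.** *Let $g=g^T(n)$. In the formula (F1) for $c_n$, we may take $\operatorname{Ext}^1(T,M)$ to be the kernel of a general homomorphism*
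$$\bigoplus_{k\in R}I_k^{[-g_k]_+}\longrightarrow\bigoplus_{k\in R}I_k^{[g_k]_+}.$$

*Proof.* Choose a dense subset $Y^\circ\subset Y_n$ that is open in $\Lambda(\nu)$ and stable under change of basis, and on which $\xi_M$ and $g$ are constant. Among resolutions $0\to T''\to T'\to M\to0$ with $M\in Y^\circ$, take one with $\dim T'$ minimal.

The cokernels of injective maps $T''\to T'$ form an algebraic family. So a general map $f:T''\to T'$ is injective and has its cokernel in $Y^\circ$. If $T'$ and $T''$ had a common summand, then a general $f$ would split it off, contradicting minimality.

The long exact sequence identifies $\operatorname{Ext}^1(T,\operatorname{coker}f)$ with the kernel of
$$\operatorname{Ext}^2(T,T'')\to\operatorname{Ext}^2(T,T').$$
The stable module category is $2$-Calabi–Yau, so $\operatorname{Ext}^2(T,T_k)\cong\underline{\operatorname{Hom}}(T_k,T)^*$. This is $I_k$ for $k\in R$, and zero otherwise. By Yoneda's lemma, every homomorphism between these injective modules is induced by some $f$. ∎

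Call $(j,k)$ a *heavy pair* if $\Gamma_T$ has $m\ge3$ arrows from $j$ to $k$. Given a heavy pair, put
$$w(n)=-g_k^T(n),\qquad v(n)=m\,w(n)-g_j^T(n).$$
Its *Kronecker cone* is
$$\mathcal U=\{n\in\mathbb R^\ell_{>0}:w>0\text{ and }mvw-v^2-w^2>0\}.$$
This is a nonempty open cone, and $0<v<mw$ on it.

**Lemma 3.2.** *Let $n$ be a Lusztig datum in $\mathcal U$.*

1. *In the formula (F1) for $c_n$, the terms with $\mathbf d$ supported on $\{j,k\}$ add up to $x^gF_{v,w}(\hat y_j,\hat y_k)$.*
2. *If moreover $g^T_l(n)\ge w\dim A_T$ for all $l\in R\setminus\{j,k\}$, then $c_n=x^gF_{v,w}(\hat y_j,\hat y_k)$.*

*Proof.* For an $A_T$-module $N$, let $\overline N$ be its largest submodule supported on $\{j,k\}$. The functor $N\mapsto\overline N$ is left exact and takes values in representations of the $m$-Kronecker quiver. It kills $I_l$ for $l\ne j,k$. It sends $I_j$ and $I_k$ to the injective Kronecker modules, of dimensions $(1,0)$ and $(m,1)$. By injectivity, it is surjective on homomorphisms between injective modules.

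So if $N$ is the kernel in Lemma 3.1, then $\overline N$ is the kernel of a general map
$$\overline I_k^{\,w}\to\overline I_j^{\,mw-v}.$$
This kernel is given by a general $v$-dimensional subspace of $W^m$, where $\dim W=w$. It is therefore a general Kronecker module of dimension $(v,w)$. This proves (1).

In case (2), the source of the map in Lemma 3.1 is $I_k^w$. We have $\operatorname{Hom}(I_k^w,I_l)=(I_k^w)_l^*$, and this space has dimension at most $g_l$. So a general map is injective at every vertex $l\ne j,k$, and $N=\overline N$. ∎

**Proposition 3.3.** *For each compact set $\mathcal K\subset\mathcal U$ there is $\kappa>0$ such that $\|c_n\|\ge e^{\kappa|n|^2}$ for all but finitely many Lusztig data $n$ in the cone over $\mathcal K$.*

*Proof.* By (F1), every function on $U$ is a Laurent polynomial in $x_1,\dots,x_\ell$. This defines a morphism $(\mathbb C^\times)^\ell\to U$. Apply Lemma 1.4 to the image of the compact torus. By Cauchy's formula, every Laurent coefficient of $c_n$ has absolute value at most $C^{|n|}\|c_n\|$.

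Since the $\hat y_l$ are multiplicatively independent, Lemma 3.2(1) now gives
$$\Xi(v(n),w(n))\le C^{|n|}\|c_n\|.$$
On the cone over $\mathcal K$, inequality (2.1) holds with a fixed $\epsilon>0$, and $(v+w)/|n|$ is bounded below by a positive constant. Theorem 2.1 finishes the proof. ∎

**Corollary 3.4.** *After decreasing $\kappa$, for all but finitely many of these $n$, the expansion of $c_n$ in any positive perfect basis has a coefficient of absolute value at least $e^{\kappa|n|^2}$.*

*Proof.* The expansion has at most $(|n|+1)^\ell$ terms, and each basis vector has size at most $1$. ∎

### 3.3 Where heavy pairs come from

We use two kinds of reduced words. A *bipartite* word lists the two colour classes of the Dynkin diagram alternately, $h$ classes in all. The *standard* word in type $A_r$ is $(1,2,\dots,r,\,\dots,\,1,2,\,1)$.

In both cases, the occurrences of a letter $i$ can be labeled $(i,t)$, with $t$ increasing in steps of $2$. The range is $0\le t\le h-1$ for a bipartite word, and $i\le t\le2r-i$ for the standard word. The set $R$ omits the last occurrence of each letter. Up to reversing all arrows, the quiver of the word [GLS11, §2] has arrows
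$$(i,t)\to(i',t+1)\quad(i,i'\text{ adjacent}),\qquad(i,t+2)\to(i,t).$$
When $h\ge7$ this quiver is connected.

Given a path $i_0,i_1,i_2,i_3$ in the Dynkin diagram, consider the seven vertices
$$J=\{(i_2,t-2),\ (i_1,t-1),\ (i_1,t+1),\ (i_2,t+2),\ (i_3,t+1),\ (i_3,t-1),\ (i_0,t-2)\}.$$
The first six span a hexagon with alternating orientation. The last is joined only to $(i_1,t-1)$.

If $h\ge7$, then $R$ contains such a set $J$. For a bipartite word, take $t=2$ or $t=3$ according to the colour of $i_2$; in type $A_6$, choose $i_2\in\{3,4\}$ so that $t=2$. For the standard word, take the path $1,2,3,4$ and $t=5$.

**Lemma 3.5.** *The full subquiver on $J$ is mutation-infinite. In particular, some sequence of mutations at vertices of $J$ produces a heavy pair in $J$.*

*Proof.* By Buan and Reiten [BR], a connected acyclic quiver with at least three vertices is mutation-finite only if it is Dynkin or extended Dynkin. A hexagon with a leg is neither. In an infinite mutation class, the arrow multiplicities are unbounded. ∎

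## Chapter 4. The comparison

We now combine the preceding chapters, first for vectors and then for measures.

### 4.1 Unequal vectors

**Theorem 4.1.** *In the setting of Theorem B, the set $\{n:\|c_n\|\le1\}$ has upper density at most $e^{-\gamma r^2}$.*

Theorem B follows from this by Proposition 1.2.

*Proof.* Fix once and for all a mutation sequence as in Lemma 3.5. Every copy $J\subset R$ of the seven-vertex pattern then gives a heavy pair, with a Kronecker cone $\mathcal U_J$.

By (F2) and (F3), membership in $\mathcal U_J$ depends only on the coordinates of $n$ indexed by $J\cup J^+$, where $J^+=\{k^+:k\in J\}$. The condition on these coordinates is the same for every copy. Thus $\mathcal U_J$ occupies a proportion $\theta>0$ of the unit cube, and $\theta$ does not depend on $J$ or on $r$.

The set $J\cup J^+$ uses four nodes of the Dynkin diagram and an interval of seven values of $t$. The labels of the word fill a rectangle or a triangle with sides comparable to $r$; in type $D$ we keep only the nodes on a longest path. We can therefore choose $N$ copies of $J$ for which the sets $J\cup J^+$ are disjoint, with $N\ge\max(1,\gamma_0r^2)$ for an absolute constant $\gamma_0>0$.

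The corresponding conditions are independent. So the union $\mathcal V$ of their Kronecker cones occupies a proportion $1-(1-\theta)^N$ of the cube.

Let $\mathcal K$ be a finite union of closed boxes in $\mathcal V\cap(0,1)^\ell$. It is a finite union of compact subsets of the individual cones. By Proposition 3.3, for large $L$ every lattice point of $L\mathcal K$ has $\|c_n\|>1$. Letting $\mathcal K$ exhaust $\mathcal V\cap(0,1)^\ell$, we find that the upper density is at most $(1-\theta)^N$. ∎

### 4.2 Unequal measures

The maps $D$ and $\overline D$ have large kernels, so a large vector might have a small measure. We rule this out by choosing the heavy pair with more care.

By (F4), each function $\overline D(x_k)$ is positive at the real points of $\mathfrak t_+$. Hence $\overline D$ extends to Laurent polynomials in any seed.

We use a theorem of Warkentin [Wa, Theorem 3.2]: *a connected mutation-infinite quiver is mutation-equivalent to a fork.* We need only two consequences of the definition of a fork. Any two vertices are joined by at least two arrows, and every oriented triangle has a side with at least three arrows.

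**Lemma 4.2.** *If $h\ge7$, then some seed has a heavy pair $(j,k)$ such that $\overline D(\hat y_j)$ and $\overline D(\hat y_k)$ are algebraically independent.*

*Proof.* We first show that, in every seed, the field generated by the $\overline D(\hat y_l)$ has transcendence degree at least $r-1$.

The Laurent monomials of weight zero form a lattice of rank $\ell-r$, so the $\hat y_l$ generate a sublattice of finite index. Consequently, if $f,f'\in\mathbb C[U]$ have the same weight and $\overline D(f')\ne0$, then $\overline D(f)/\overline D(f')$ is algebraic over this field.

For adjacent nodes $i,i'$, take $f=z_iz_{i'}$. Take $f'$ with $\langle e_ie_{i'},f'\rangle=1$ and $\langle e_{i'}e_i,f'\rangle=0$. Then
$$\overline D(f)/\overline D(f')=1+\alpha_i/\alpha_{i'}.$$
These ratios generate a field of transcendence degree $r-1$, as claimed.

By Lemma 3.5 and Warkentin's theorem, some seed has a fork as its quiver. Choose two vertices at which the functions $\overline D(\hat y_l)$ are independent, together with any third vertex. Mutations within this triple change its three variables $\hat y_l$ by invertible subtraction-free formulas. They therefore preserve the field generated by the three images under $\overline D$.

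If the triple is acyclic, mutate at its middle vertex. We then have, in either case, an oriented triangle with multiplicities $2\le m_1\le m_2\le m_3$ and $m_3\ge3$. Mutation at the vertex opposite the side $m_1$ gives another oriented triangle, with $m_1$ replaced by $m_2m_3-m_1\ge m_3$. After two such steps, all three pairs are heavy. At least one of them is algebraically independent. ∎

**Theorem 4.3.** *Statements (1) and (2) of Theorem A are equivalent. When they hold, the cone can be chosen so that also $\overline D(b_n)\ne\overline D(c_n)$ for all but finitely many $n$ in it.*

*Proof.* Changing the reduced word transforms Lusztig data by a homogeneous piecewise linear homeomorphism that preserves lattice points and weights. We may therefore use a bipartite word.

*Suppose that $h\ge7$.* Take a seed and a heavy pair as in Lemma 4.2. The points of its Kronecker cone with $g_l^T>w\dim A_T$ for all $l\ne j,k$ form a nonempty open cone. Let $\mathcal C$ be the cone over an open ball whose closure lies in this cone. For Lusztig data $n\in\mathcal C$ with $|n|$ large, Lemma 3.2(2) and Theorem 2.1 give
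$$c_n=x^gF_{v,w}(\hat y_j,\hat y_k),\qquad\Xi(v,w)\ge e^{\kappa'|n|^2}.\tag{4.1}$$
By (F1), the entries of $g$ and the degree of $F_{v,w}$ are $O(|n|)$.

For $\sigma>0$, define an algebra homomorphism from $\mathbb C[U]$ to entire functions on $\mathfrak t$ by
$$\mathcal L_\sigma(f)(\zeta)=\sigma^{|\nu|}\int e^{-\sigma\langle\mu,\zeta\rangle}\,dD(f)(\mu),\qquad f\in\mathbb C[U]_{-\nu}.$$
The contribution of $D_{\mathbf i}$ is the integral of $\exp(-\sum t_a\beta_a(\zeta))$ over the simplex $\{t_a\ge0,\ \sum t_a\le\sigma\}$. So $\mathcal L_\sigma(f)\to\overline D(f)$ locally uniformly on $\mathfrak t_+$ as $\sigma\to\infty$.

Choose $\zeta_0\in\mathfrak t_+$ at which no $\overline D(x_l)$ vanishes and the map $(\overline D(\hat y_j),\overline D(\hat y_k))$ is a submersion. Fix $\sigma$ so large that the same holds for $\mathcal L_\sigma$. Let $\Phi$ denote either $\overline D$ or $\mathcal L_\sigma$, and let $\Omega\subset\mathfrak t_+$ be a small compact neighbourhood of $\zeta_0$.

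The image of $\Omega$ under $(\Phi(\hat y_j),\Phi(\hat y_k))$ contains a closed polydisc. By Cauchy's estimates, the coefficients of a polynomial of degree $d$ are at most $e^{O(d+1)}$ times its supremum on this polydisc. Moreover, $|\Phi(x^g)|\ge e^{-O(|n|)}$ on $\Omega$. Hence (4.1) gives
$$\sup_\Omega|\Phi(c_n)|\ge e^{\kappa'|n|^2-O(|n|)}.\tag{4.2}$$

The measure $D(c_n)$ is supported in a ball of radius $O(|n|)$. So
$$\sup_\Omega|\mathcal L_\sigma(c_n)|\le e^{O(|n|)}\,|D(c_n)|.$$
Together with (4.2), this proves statement (2) for any $\kappa<\kappa'$.

Corollary 1.3 gives $\sup_\Omega|\overline D(b_n)|\le e^{O(|n|)}$. Comparing this with (4.2) for $\Phi=\overline D$ shows that $\overline D(b_n)\ne\overline D(c_n)$ when $|n|$ is large.

*Suppose that $h\le6$.* The cluster type of $\mathbb C[U]$ is then finite, $E_6^{(1,1)}$ or $E_8^{(1,1)}$ [GLS05]. In these types the cluster $g$-vector fan is dense [PY]. Every nonempty open cone therefore contains infinitely many Lusztig data $n$ with $g^T(n)\ge0$ for some seed $T$.

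For such $n$, the module $T''$ in the proof of Lemma 3.1 is projective, hence injective, and the resolution splits. Thus $c_n$ is a monomial in $x_1,\dots,x_\ell$. By (F4) and Corollary 1.3 we have $|D(c_n)|\le1$, so statement (2) fails. ∎
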